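\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[A third order PDE for non-intersecting Brownian motions]{A third order PDE for non-intersecting Brownian motions with several starting and ending points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ non-intersecting Brownian motions run from $q$ points at time $0$ to $p$ points at time $1$, and let $F$ be the logarithm of the probability that at time $t$ they all lie in a finite union of intervals $E$. Adler, van Moerbeke and Vanderstichelen proved that $F$ satisfies some PDE. Their equation is not explicit, involves the normalizing constant, and has an order bound that grows with $p+q$. We give an explicit PDE of order three, for all $p$ and $q$, in which neither the normalizing constant nor the numbers of particles appear. In the same variables, no equation of order two in the derivatives of $F$ holds for all $E$, apart from the consequences of Galilean invariance. We also obtain explicit third order equations for joint probabilities at several times and for the distribution of the highest path.
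\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x_1(t)<\dots<x_N(t)$, $0<t<1$, be standard Brownian motions conditioned never to meet. Suppose that $m_i\ge1$ of them start at $a_i$ and that $n_j\ge1$ of them end at $b_j$, where $a_1<\dots<a_q$, $b_1<\dots<b_p$ and $\sum m_i=\sum n_j=N$. We look for differential equations for
\[
F=\log\mathbb P\big(\text{all }x_i(t)\in E\big).
\]
For $p=q=1$ this is a gap probability of the GUE. When $E$ is a half-line, Tracy and Widom \cite{TW} showed that it is governed by Painlev\'e IV. For a union of intervals, Adler--Shiota--van Moerbeke \cite{ASvM} found a PDE of order four, and Rumanov \cite{Ru} found equations of orders three and two. For $q=1$ and general $p$ one has the Gaussian ensemble with external source. The case $p=2$ was treated in \cite{AvM}. Adler--Del\'epine--van Moerbeke--Vanhaecke \cite{ADMV} treated all $p$, at one or several times; their PDE is a determinant of size $p+1$ containing derivatives of order $p+2$. More recent differential-difference equations, for bridges with $p=q=1$ \cite{QR} and for Brownian last passage percolation \cite{Ro}, have the number of particles as a lattice variable.

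Less is known when $p,q\ge2$. The correlation kernel has a Christoffel--Darboux formula, due to Daems and Kuijlaars \cite{DK}. The probability is a ratio $\tau/Z$ of tau functions of the $(p+q)$-component KP hierarchy \cite{AMVh}. Kosmakov \cite{Ko} has given a matrix model, in which $Z$ reduces to a Harish-Chandra--Itzykson--Zuber integral. The only PDE for general $p,q$ that we know of is that of Adler, van Moerbeke and Vanderstichelen \cite{AMV}. They differentiate a linear system until it has more equations than unknowns, and conclude that a large determinant vanishes. This determinant is not evaluated, its entries depend on $Z$, and the bound on its order grows like $\sqrt{2(p+q)}$. Our main result is an explicit equation of order three. Subscripts on $F$ denote partial derivatives.

\begin{theorem}\label{main}
Let $p,q\ge1$, $0<t<1$ and $E=\bigcup_{k=1}^r[c_{2k-1},c_{2k}]$, with $c_1<\dots<c_{2r}$. Put $c_-=c_1$ and $c_+=c_{2r}$, and let the subscripts $\pm$ stand for $\pd/\pd c_\pm$. For a vector field $X$ with constant coefficients, set
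\[
\R[X]=(XF_{-+})^2+4F_{-+}\,(XF_-)\,(XF_+).
\]
Then $F_{-+}$ and all the $\R[\pd_{a_i}]$, $\R[\pd_{b_j}]$ are strictly positive, and
\begin{equation}\label{PDE}
2(c_+-c_-)\,F_{-+}=t\sum_{i=1}^q\sqrt{\R[\pd_{a_i}]}+(1-t)\sum_{j=1}^p\sqrt{\R[\pd_{b_j}]},
\end{equation}
with all square roots positive.
\end{theorem}

Equation \eqref{PDE} contains neither $Z$, nor the $m_i$ and $n_j$, nor the inner endpoints of $E$. It is not an identity: $(c_+-c_-)^2$ violates it. The conditions $\sum a_i=\sum b_j=0$ of \cite{AMV} are not needed, but may be imposed; see Section \ref{sec22}. The paths in \cite{AMV} have variance $t/2$, which changes the factor $2$ into $4$. The orders compare as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$p+q$&4&5&6&7&8&large\\ \hline
bound in \cite{AMV}&6&7&8&8&8&$\sim\sqrt{2(p+q)}$\\ \hline
equation \eqref{PDE}&3&3&3&3&3&3\\ \hline
\end{tabular}
\end{center}

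By Galilean invariance, $F$ is annihilated by $V=-t\sum_i\pd_{a_i}+(1-t)\sum_j\pd_{b_j}$. Below order three there is no other equation in the variables of \eqref{PDE}.

\begin{theorem}\label{sharp}
Fix $p,q\ge1$, $0<t<1$, and multiplicities $m_i=N/q$, $n_j=N/p$ with $N\ge7pq$. Let $\Phi$ be a polynomial in the derivatives of orders one and two with respect to $z=(a,b,c_-,c_+)$, whose coefficients are continuous functions of $z$. If $F$ satisfies $\Phi=0$ for every set $E$ as in Theorem \ref{main}, then so does every smooth function annihilated by $V$.
\end{theorem}

The choice of variables matters here. The second order equation of \cite{Ru} for $p=q=1$ also differentiates in the inner endpoints.

We next allow several times. A \emph{window} is a non-empty finite union of disjoint closed intervals of positive length, bounded or not. Its finite endpoints are its \emph{boundary points}. Given windows $E_1,\dots,E_w$ and times $0<\theta_1<\dots<\theta_w<1$, let
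\begin{equation}\label{Fmulti}
F=\log\mathbb P\big(\text{all }x_i(\theta_k)\in E_k\text{ for }1\le k\le w\big).
\end{equation}
The \emph{marked points} are the starting points, the ending points and the boundary points. A marked point $\alpha$ has a position $z_\alpha$ and a time $t_\alpha\in\{0,\theta_1,\dots,\theta_w,1\}$, and we write $\pd_\alpha=\pd/\pd z_\alpha$.

\begin{theorem}\label{multi}
Let $\alpha\neq\beta$ be boundary points. Assume that $t_\alpha=t_\beta$, or that $\alpha$ is the only boundary point of its window. Then
\begin{equation}\label{PDEmulti}
2(z_\beta-z_\alpha)F_{\alpha\beta}+2(t_\beta-t_\alpha)\,\pd_{t_\alpha}F_\beta=\sum_{\gamma\neq\alpha,\beta}(t_\gamma-t_\beta)\,D_\gamma,
\qquad D_\gamma^2=F_{\alpha\beta\gamma}^2+4F_{\alpha\beta}F_{\alpha\gamma}F_{\beta\gamma},
\end{equation}
where $\gamma$ runs over the marked points and the $D_\gamma$ are real analytic in the positions.
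\end{theorem}

We do not determine the signs of the $D_\gamma$ in this generality. Multiplying over all choices of signs turns \eqref{PDEmulti} into a polynomial PDE of order three, which is not an identity because $z_\alpha z_\beta$ violates it. A suitable pair $\alpha,\beta$ exists whenever there are at least two boundary points in all. Up to reflection, the remaining case is the distribution of the highest path. For $p=q=1$ this is the Painlev\'e IV case, and otherwise we have the following.

\begin{theorem}\label{top}
Let $p+q\ge3$ and $F=\log\mathbb P(x_N(t)\le c)$. For $1\le i\le q$,
\begin{equation}\label{PDEtop}
(c-a_i)F_{ca_i}+tF_{ta_i}=\sum_{j=1}^p\frac{2F_{ca_i}F_{cb_j}F_{ta_ib_j}-\big(F_{ta_i}F_{cb_j}+F_{tb_j}F_{ca_i}\big)F_{ca_ib_j}}{F_{cb_j}F_{cca_i}-F_{ca_i}F_{ccb_j}}
\end{equation}
wherever the denominators are non-zero. None of the denominators vanishes identically, and $F_{ca_i}$ never vanishes.
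\end{theorem}

The proofs use no auxiliary time variables. In Section \ref{secdet} we write the probability as $\tau/Z$. In Section \ref{secdar} we show that all the marked points, on an equal footing, are coordinates for a solution $\rho_{\alpha\beta}$ of the Darboux system $\pd_\gamma\rho_{\alpha\beta}=\rho_{\alpha\gamma}\rho_{\gamma\beta}$. Section \ref{secgal} adds the linear constraints coming from Galilean invariance. They play the role that the Virasoro constraints play in \cite{AMV}. Theorems \ref{main} and \ref{multi} are proved in Section \ref{secpde}, Theorem \ref{top} in Section \ref{sectop}, and Theorem \ref{sharp} in Section \ref{secsharp}. The last section is devoted to $p=q=2$.

Several ingredients are known. The link between the Darboux system and tau functions is classical (see \cite{Do}), and its equations in the boundary points are of the kind found in \cite{TW}. The square roots in \eqref{PDE} go back to Darboux \cite{Da}. They were studied recently by Xue--Ferapontov--Pavlov \cite{XFP}, who also derive a third order relation among any four Darboux coordinates. By Section \ref{secdar} that relation holds for $\log\tau$, but it involves $Z$ unless three of the four points are boundary points. Our constraints contain the Christoffel--Darboux formula of \cite{DK}, and their pattern resembles that of the isomonodromy systems of Boalch \cite{Bo}. Finally, for $p=q=1$ the square of \eqref{PDE} is one of Rumanov's two-point equations \cite[Theorem 4]{Ru}.

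\section{Non-intersecting Brownian motions through several windows}\label{secdet}

Let $H_t(x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/2t}$. We often denote a marked point and its position by the same letter. For points $\alpha,\beta$ of the strip $\mathbb R\times[0,1]$ with $t_\alpha<t_\beta$, let $\theta_k<\dots<\theta_\ell$ be the window times lying strictly between $t_\alpha$ and $t_\beta$, and put
\[
G(\alpha,\beta)=\int_{E_k\times\dots\times E_\ell}H_{\theta_k-t_\alpha}(z_\alpha,y_k)\,H_{\theta_{k+1}-\theta_k}(y_k,y_{k+1})\cdots H_{t_\beta-\theta_\ell}(y_\ell,z_\beta)\,dy.
\]
If there are no such times, $G(\alpha,\beta)=H_{t_\beta-t_\alpha}(z_\alpha,z_\beta)$. If $t_\alpha\ge t_\beta$, we put $G(\alpha,\beta)=0$. Let $\epsilon_\alpha=-1$ if $\alpha$ is the left endpoint of one of the intervals, and $\epsilon_\alpha=1$ for every other marked point. For $\theta\in\mathbb R$, define
\[
X_\theta=\sum_\gamma(t_\gamma-\theta)\,\pd_\gamma,
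\]
where the sum is over all marked points.

\begin{lemma}
Let $\alpha,\beta$ be marked points, and let $c\ne\alpha,\beta$ be a boundary point. Then
\begin{align}
\pd_cG(\alpha,\beta)&=\epsilon_c\,G(\alpha,c)\,G(c,\beta),\label{G1}\\
X_\theta G(\alpha,\beta)&=(z_\alpha-z_\beta)\,G(\alpha,\beta).\label{G2}
\end{align}
If $c$ is the only boundary point of its window, then also
\begin{equation}\label{G3}
2\pd_{t_c}G(\alpha,\beta)=\epsilon_c\big(\pd_cG(\alpha,c)\,G(c,\beta)-G(\alpha,c)\,\pd_cG(c,\beta)\big).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{G1} and \eqref{G3} vanish unless $t_\alpha<t_c<t_\beta$. In that case $G(\alpha,\beta)$ is the integral of $G(\alpha,(y,t_c))\,G((y,t_c),\beta)$ over the window of $c$, which gives \eqref{G1}. The two factors solve the forward and backward heat equations in $(y,t_c)$, so an integration by parts gives \eqref{G3}.

Now move each point $(y,s)$ to $(y+\lambda(s-\theta),s)$. The heat kernel from $(y,s)$ to $(y',s')$ is multiplied by $e^{\lambda(y-y')-\lambda^2(s'-s)/2}$. These factors telescope, and differentiation at $\lambda=0$ gives \eqref{G2}.
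\end{proof}

We order the pairs $(i,\mu)$, $0\le\mu<m_i$, lexicographically, and likewise the pairs $(j,\nu)$, $0\le\nu<n_j$. For $0<t<1$, introduce the column and the row
\begin{equation}\label{fh}
f(x)=\big(\pd_{a_i}^\mu H_t(a_i,x)\big)_{(i,\mu)},\qquad h(x)=\big(\pd_{b_j}^\nu H_{1-t}(x,b_j)\big)_{(j,\nu)}.
\end{equation}
Let $\Delta_{\vec m}(x_1,\dots,x_N)$ be the determinant with columns $f(x_k)$, and $\Delta^*_{\vec n}(x_1,\dots,x_N)$ the determinant with rows $h(x_k)$. The same notation is used for other multi-indices, with zero entries allowed. The next lemma is classical.

\begin{lemma}\label{cheb}
A non-zero real function $\sum_iP_i(x)e^{\lambda_ix}$, with distinct real $\lambda_i$ and polynomials $P_i$ of degree less than $m_i$, has at most $\sum m_i-1$ real zeros. The determinants $\Delta_{\vec m}$ and $\Delta^*_{\vec n}$ are positive when their arguments are strictly increasing.
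\end{lemma}

\begin{proof}
The first statement follows from Rolle's theorem by induction. The quotient $\pd_a^\mu H_t(a,x)/H_t(a,x)$ is a polynomial in $x$ with leading term $(x/t)^\mu$. Hence $\Delta_{\vec m}$ is a positive function times $\det[x_k^\mu e^{a_ix_k/t}]$. By the first statement this determinant has constant sign for $x_1<\dots<x_N$. Its sign is that of the Wronskian, which is a positive multiple of $\prod_{i<i'}(a_{i'}-a_i)^{m_im_{i'}}$. The same applies to $\Delta^*_{\vec n}$.
\end{proof}

As in \cite{AMV}, the probability for coinciding starting or ending points is defined as the limit of the one for distinct points.

\begin{proposition}\label{tauZ}
The probability in \eqref{Fmulti} equals $\tau/Z$, where
\[
\tau=\det M,\qquad M=\big[\pd_{a_i}^\mu\pd_{b_j}^\nu G(a_i,b_j)\big]_{(i,\mu),(j,\nu)},
\]
and $Z$ is the same determinant with $H_1$ in place of $G$. Both $\tau$ and $Z$ are positive.
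\end{proposition}

\begin{proof}
Let $E^N_<$ be the set of increasing $N$-tuples in $E$. For distinct points $a'_k$ and $b'_\ell$, the Karlin--McGregor formula \cite{KM} gives the probability as an integral over $\prod_k(E_k)^N_<$ of a product of $w+1$ determinants of heat kernels, divided by $\det[H_1(a'_k,b'_\ell)]$. Andr\'eief's identity
\[
\int_{E^N_<}\det[\phi_k(x_\ell)]\det[\chi_k(x_\ell)]\,dx=\det\Big[\int_E\phi_k\chi_\ell\Big],
\]
used once for each window, turns the numerator into $\det[G(a'_k,b'_\ell)]$. Divide numerator and denominator by the Vandermonde determinants of the coalescing groups. In the limit they become $\tau$ and $Z$, times the same constant.

Reading the identity backwards, $\tau$ is the integral of a product of determinants, each of them positive by Lemma \ref{cheb}. The constant $Z$ is the case of the single window $\mathbb R$.
\end{proof}

We put $u=\log\tau$, so that $F=u-\log Z$. Since $Z$ depends only on $a$ and $b$, \emph{a derivative of $u$ that involves a boundary point or a window time equals the same derivative of $F$}.

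\section{The moment determinant and the Darboux system}\label{secdar}

Let $d_\alpha$ be $m_i$ if $\alpha=a_i$, $n_j$ if $\alpha=b_j$, and $0$ if $\alpha$ is a boundary point. Define numbers, columns and rows by
\begin{gather*}
\kappa_{\alpha\beta}=\epsilon_\beta\,\pd_\alpha^{d_\alpha}\pd_\beta^{d_\beta}G(\alpha,\beta),\\
\xi_\beta=\epsilon_\beta\big(\pd_{a_i}^\mu\pd_\beta^{d_\beta}G(a_i,\beta)\big)_{(i,\mu)},\qquad
\eta_\alpha=\big(\pd_\alpha^{d_\alpha}\pd_{b_j}^\nu G(\alpha,b_j)\big)_{(j,\nu)},
\end{gather*}
with two exceptions: $\xi_{a_i}$ is the unit column with its $1$ in position $(i,m_i-1)$, and $\eta_{b_j}$ is the unit row with its $1$ in position $(j,n_j-1)$. Note that $\kappa_{\alpha\beta}\equiv0$ unless $t_\alpha<t_\beta$. Set
\begin{equation}\label{rho}
\rho_{\alpha\beta}=\kappa_{\alpha\beta}-\eta_\alpha M^{-1}\xi_\beta=\frac1\tau\det\begin{pmatrix}M&\xi_\beta\\ \eta_\alpha&\kappa_{\alpha\beta}\end{pmatrix}.
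\end{equation}
These functions are real analytic in the positions. Subscripts on $u$ are derivatives, whereas those on $\kappa,\xi,\eta,\rho$ are labels.

\begin{proposition}\label{darboux}
We have $u_\alpha=-\rho_{\alpha\alpha}$. For $\gamma\notin\{\alpha,\beta\}$, the case $\alpha=\beta$ included,
\begin{equation}\label{dar}
\pd_\gamma\rho_{\alpha\beta}=\rho_{\alpha\gamma}\rho_{\gamma\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $L_{a_i}$ be the matrix with entries $1$ in the positions $((i,\mu),(i,\mu+1))$, $\mu<m_i-1$, and $0$ elsewhere. Let $R_{b_j}$ be the matrix with entries $1$ in the positions $((j,\nu+1),(j,\nu))$, $\nu<n_j-1$, and $0$ elsewhere. All other $L_\gamma$ and $R_\gamma$ are zero. We claim that
\begin{equation}\label{rules}
\begin{aligned}
\pd_\gamma M&=\xi_\gamma\eta_\gamma+L_\gamma M+MR_\gamma,&\qquad \pd_\gamma\kappa_{\alpha\beta}&=\kappa_{\alpha\gamma}\kappa_{\gamma\beta},\\
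\pd_\gamma\xi_\beta&=\xi_\gamma\kappa_{\gamma\beta}+L_\gamma\xi_\beta,&\qquad \pd_\gamma\eta_\alpha&=\kappa_{\alpha\gamma}\eta_\gamma+\eta_\alpha R_\gamma.
\end{aligned}
\end{equation}
If $\xi_\beta$ or $\eta_\alpha$ is one of the exceptional unit vectors, both sides of its equation vanish. If $\gamma$ is a boundary point, the remaining equations are derivatives of \eqref{G1}. If $\gamma=a_i$, then $\pd_\gamma$ replaces row $(i,\mu)$ of $M$ and of $\xi_\beta$ by row $(i,\mu+1)$. For $\mu=m_i-1$ the new rows are $\eta_\gamma$ and $\kappa_{\gamma\beta}$, which gives the two equations on the left. Both sides of the two equations on the right vanish, since $\kappa_{\alpha a_i}=0$. The case $\gamma=b_j$ is symmetric.

As $L_\gamma$ and $R_\gamma$ have trace zero, $u_\gamma=\eta_\gamma M^{-1}\xi_\gamma=-\rho_{\gamma\gamma}$. When we differentiate $\eta_\alpha M^{-1}\xi_\beta$, the terms with $L_\gamma$ and $R_\gamma$ cancel, and
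\begin{equation}\label{comp}
\begin{aligned}
\pd_\gamma(\eta_\alpha M^{-1}\xi_\beta)&=\kappa_{\alpha\gamma}\,\eta_\gamma M^{-1}\xi_\beta+\eta_\alpha M^{-1}\xi_\gamma\,\kappa_{\gamma\beta}-\eta_\alpha M^{-1}\xi_\gamma\,\eta_\gamma M^{-1}\xi_\beta\\
&=\kappa_{\alpha\gamma}\kappa_{\gamma\beta}-\rho_{\alpha\gamma}\rho_{\gamma\beta}.
\end{aligned}
\end{equation}
Subtracting this from $\pd_\gamma\kappa_{\alpha\beta}$ gives \eqref{dar}.
\end{proof}

For distinct $\alpha,\beta,\gamma$, put
\[
T_{\alpha\beta\gamma}=\rho_{\alpha\beta}\rho_{\beta\gamma}\rho_{\gamma\alpha},\qquad D_{\alpha\beta\gamma}=T_{\alpha\beta\gamma}-T_{\alpha\gamma\beta}.
\]
The function $D$ is totally antisymmetric in its labels.

\begin{corollary}\label{cortri}
For distinct $\alpha,\beta,\gamma$,
\begin{gather}
u_{\alpha\beta}=-\rho_{\alpha\beta}\rho_{\beta\alpha},\qquad u_{\alpha\beta\gamma}=-T_{\alpha\beta\gamma}-T_{\alpha\gamma\beta},\label{u23}\\
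D_{\alpha\beta\gamma}^2=u_{\alpha\beta\gamma}^2+4u_{\alpha\beta}u_{\alpha\gamma}u_{\beta\gamma}.\label{D2}
\end{gather}
\end{corollary}

\begin{proof}
Differentiating $u_\alpha=-\rho_{\alpha\alpha}$ twice gives \eqref{u23}. It follows that $T_{\alpha\beta\gamma}T_{\alpha\gamma\beta}=-u_{\alpha\beta}u_{\alpha\gamma}u_{\beta\gamma}$, and this gives \eqref{D2}.
\end{proof}

\begin{lemma}\label{time}
Let $c$ be the only boundary point of its window, and let a prime denote $\pd_c$. For every marked point $\beta\ne c$,
\[
2\pd_{t_c}u_\beta=\rho_{\beta c}\,\rho'_{c\beta}-\rho_{c\beta}\,\rho'_{\beta c}.
\]
\end{lemma}

\begin{proof}
By \eqref{G3} we have $2\pd_{t_c}M=\xi'_c\eta_c-\xi_c\eta'_c$, so that
\[
2\pd_{t_c}u=\eta_cM^{-1}\xi'_c-\eta'_cM^{-1}\xi_c.
\]
One of $\kappa_{c\beta}$, $\kappa_{\beta c}$ vanishes identically, and $\xi'_\beta=\xi_c\kappa_{c\beta}$. Applying $\pd_c$ to the equation for $\pd_\beta\xi_c$ in \eqref{rules} therefore gives $\pd_\beta\xi'_c=\xi_\beta\kappa'_{\beta c}+L_\beta\xi'_c$. So the computation \eqref{comp} can be repeated with $\xi'_c$, and yields
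\[
\pd_\beta(\eta_cM^{-1}\xi'_c)=-\rho_{c\beta}\,(\kappa'_{\beta c}-\eta_\beta M^{-1}\xi'_c).
\]
Since $M'=\xi_c\eta_c$ and $\eta'_\beta=\kappa_{\beta c}\eta_c$, differentiation of \eqref{rho} shows that the last bracket equals $\rho'_{\beta c}+u_c\rho_{\beta c}$. In the same way,
\[
\pd_\beta(\eta'_cM^{-1}\xi_c)=-\rho_{\beta c}\,(\rho'_{c\beta}+u_c\rho_{c\beta}).
\]
The terms with $u_c$ cancel in the difference.
\end{proof}

\section{Galilean constraints}\label{secgal}

\begin{proposition}\label{gal}
For every $\theta$ we have $X_\theta u=\sum m_ia_i-\sum n_jb_j$, and
\begin{equation}\label{galrho}
X_\theta\rho_{\alpha\beta}=(z_\alpha-z_\beta)\rho_{\alpha\beta},\qquad\alpha\ne\beta.
\end{equation}
In particular $X_\theta F=0$.
\end{proposition}

\begin{proof}
Consider a square matrix $\tilde M$ with entries $\pd_\gamma^\mu\pd_\delta^\nu G(\gamma,\delta)$. We assume that no point labels both a row and a column, and that for each $\gamma$ (respectively $\delta$) the orders $\mu$ (respectively $\nu$) form an initial segment $0,1,2,\dots$ of the integers. By \eqref{G2},
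\[
X_\theta\,\pd_\gamma^\mu\pd_\delta^\nu G=(z_\gamma-z_\delta)\,\pd_\gamma^\mu\pd_\delta^\nu G+\mu\,\pd_\gamma^{\mu-1}\pd_\delta^\nu G-\nu\,\pd_\gamma^\mu\pd_\delta^{\nu-1}G.
\]
Thus $X_\theta\tilde M=A\tilde M-\tilde MB$, where $A$ and $B$ are triangular, with the positions of the row points and of the column points on their diagonals. Hence
\[
X_\theta\det\tilde M=(\operatorname{tr}A-\operatorname{tr}B)\det\tilde M.
\]
This gives the formula for $X_\theta u$. The same formula holds for $\log Z$, so $X_\theta F=0$.

Up to sign, $\tau\rho_{\alpha\beta}$ is also a determinant of this kind. Indeed, if $\alpha=b_j$, the last row in \eqref{rho} is a unit vector, and expanding along it deletes column $(j,n_j-1)$ of $M$. Otherwise it adds the row $(\alpha,d_\alpha)$. In both cases $\operatorname{tr}A-\operatorname{tr}B$ increases by $z_\alpha$. Likewise the last column deletes row $(i,m_i-1)$ if $\beta=a_i$, and otherwise adds the column $(\beta,d_\beta)$. In both cases $\operatorname{tr}A-\operatorname{tr}B$ decreases by $z_\beta$. This proves \eqref{galrho}.
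\end{proof}

The proof also shows that, if $\alpha\ne\beta$ are starting or ending points, then $\pm\tau\rho_{\alpha\beta}$ is the determinant $\tau$ for shifted multiplicities. By Proposition \ref{tauZ},
\begin{equation}\label{nonzero}
\rho_{\alpha\beta}\ne0\qquad\text{for distinct }\alpha,\beta\in\mathcal I:=\{a_1,\dots,a_q,b_1,\dots,b_p\}.
\end{equation}

We now take $\theta=t_\beta$, so that $\pd_\beta$ drops out of $X_\theta$, and insert \eqref{dar} in \eqref{galrho}.

\begin{corollary}
For $\alpha\ne\beta$,
\begin{align}
(z_\alpha-z_\beta)\rho_{\alpha\beta}&=(t_\alpha-t_\beta)\,\pd_\alpha\rho_{\alpha\beta}+\sum_{\gamma\ne\alpha,\beta}(t_\gamma-t_\beta)\rho_{\alpha\gamma}\rho_{\gamma\beta},\label{CD1}\\
(z_\beta-z_\alpha)\rho_{\beta\alpha}&=(t_\alpha-t_\beta)\,\pd_\alpha\rho_{\beta\alpha}+\sum_{\gamma\ne\alpha,\beta}(t_\gamma-t_\beta)\rho_{\beta\gamma}\rho_{\gamma\alpha}.\label{CD2}
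\end{align}
\end{corollary}

For a single window and two of its boundary points, this is the Christoffel--Darboux formula of \cite{DK}.

\section{An explicit PDE for the logarithm of the probability}\label{secpde}

\begin{proposition}\label{master}
Let $\alpha$ be a boundary point and $\beta\ne\alpha$ a marked point. If $t_\alpha=t_\beta$, or if $\alpha$ is the only boundary point of its window, then
\begin{equation}\label{mastereq}
2(z_\beta-z_\alpha)F_{\alpha\beta}+2(t_\beta-t_\alpha)\,\pd_{t_\alpha}F_\beta=\sum_{\gamma\ne\alpha,\beta}(t_\gamma-t_\beta)D_{\alpha\gamma\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{CD1} by $\rho_{\beta\alpha}$ and \eqref{CD2} by $\rho_{\alpha\beta}$, and subtract. By \eqref{u23},
\[
2(z_\beta-z_\alpha)u_{\alpha\beta}=(t_\alpha-t_\beta)\big(\rho_{\beta\alpha}\pd_\alpha\rho_{\alpha\beta}-\rho_{\alpha\beta}\pd_\alpha\rho_{\beta\alpha}\big)+\sum_{\gamma\ne\alpha,\beta}(t_\gamma-t_\beta)D_{\alpha\gamma\beta}.
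\]
The first term on the right vanishes if $t_\alpha=t_\beta$, and otherwise it is given by Lemma \ref{time}. The derivatives of $u$ that occur may be replaced by those of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Put $D_\gamma=D_{\alpha\gamma\beta}$ in \eqref{mastereq}. Every derivative in \eqref{D2} involves $\alpha$ or $\beta$. Both are boundary points, so $u$ may be replaced by $F$ there too.
\end{proof}

For Theorem \ref{main} it remains to find the signs. \emph{From now on there is a single window $E$, at time $t$.} In the notation \eqref{fh} we have $M=\int_Efh$, and $\xi_c=\epsilon_cf(c)$, $\eta_c=h(c)$ for a boundary point $c$. Let $\sigma=n_1+\dots+n_j$, and let $\vec e_j$ be the $j$th unit multi-index. For boundary points $c,c'$,
\begin{equation}\label{ints}
\begin{aligned}
\tau\rho_{cc'}&=-\epsilon_{c'}\int_{E^{N-1}_<}\Delta_{\vec m}(x,c')\,\Delta^*_{\vec n}(x,c)\,dx,\\
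\tau\rho_{b_jc}&=-\epsilon_c(-1)^{N-\sigma}\int_{E^{N-1}_<}\Delta_{\vec m}(x,c)\,\Delta^*_{\vec n-\vec e_j}(x)\,dx,\\
\tau\rho_{cb_j}&=(-1)^{N-\sigma}\int_{E^N_<}\Delta_{\vec m}(x)\,\Delta^*_{\vec n+\vec e_j}(x,c)\,dx.
\end{aligned}
\end{equation}
To check these formulas, expand each determinant along the row or column containing $c$ or $c'$, and apply Andr\'eief's identity to the minors. The results are the expansions of the bordered determinants \eqref{rho}. The factor $(-1)^{N-\sigma}$ comes from moving a column between the last place and the end of the $j$th block.

Exchanging $(a,\vec m,t)$ with $(b,\vec n,1-t)$ transposes $M$ and replaces $\rho_{\alpha\beta}$ by $\epsilon_\alpha\epsilon_\beta\rho_{\beta\alpha}$. We call this \emph{time reversal}. It changes the sign of every $D_{\alpha\beta\gamma}$.

\begin{lemma}\label{signs}
If $c$ is the largest or the smallest point of $E$, then $\rho_{c\gamma}$ and $\rho_{\gamma c}$ are non-zero for all $\gamma\in\mathcal I$. If $E$ is bounded, with extreme points $c_-<c_+$, then
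\[
F_{-+}>0,\qquad D_{c_-b_jc_+}>0,\qquad D_{c_-a_ic_+}<0.
\]
\end{lemma}

\begin{proof}
All integration variables in \eqref{ints} lie on one side of an extreme point. By Lemma \ref{cheb} the integrands therefore have constant sign. With $\varsigma=(-1)^{N-\sigma}$ and $\omega=(-1)^{N-1}$, the signs are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\rho_{c_-c_+}&\rho_{c_+c_-}&\rho_{b_jc_+}&\rho_{c_+b_j}&\rho_{b_jc_-}&\rho_{c_-b_j}\\ \hline
-\omega&\omega&-\varsigma&\varsigma&\varsigma\omega&-\varsigma\omega
\end{array}
\]
Hence $F_{-+}=-\rho_{c_-c_+}\rho_{c_+c_-}>0$ and $T_{c_-b_jc_+}>0>T_{c_-c_+b_j}$. The statements about $a_i$ follow by time reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\alpha=c_-$ and $\beta=c_+$ in \eqref{mastereq}. The inner endpoints have $t_\gamma=t$ and do not contribute, so
\[
2(c_+-c_-)F_{-+}=-t\sum_{i=1}^qD_{c_-a_ic_+}+(1-t)\sum_{j=1}^pD_{c_-b_jc_+}.
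\]
By \eqref{D2} we have $D_{c_-\gamma c_+}^2=\R[\pd_\gamma]$, and Lemma \ref{signs} gives the signs.
\end{proof}

For example, when $N=1$ a direct computation with the Gaussian density shows that each of the two terms on the right of \eqref{PDE} equals $(c_+-c_-)F_{-+}$.

\section{The distribution of the highest path}\label{sectop}

\begin{proof}[Proof of Theorem \ref{top}]
Here $E=(-\infty,c]$. Proposition \ref{master}, applied to the points $c$ and $a_i$, gives
\begin{equation}\label{top1}
2(c-a_i)F_{ca_i}+2tF_{ta_i}=\sum_{j=1}^pD_{ca_ib_j}.
\end{equation}
Formula \eqref{D2} would now bring in $u_{a_ib_j}$, and hence $Z$. We compute $D_{ca_ib_j}$ in another way.

For $\alpha\in\mathcal I$, Lemma \ref{signs} shows that $F_{c\alpha}=-\rho_{c\alpha}\rho_{\alpha c}$ never vanishes. Put $A_\alpha=\rho'_{\alpha c}/\rho_{\alpha c}$ and $B_\alpha=\rho'_{c\alpha}/\rho_{c\alpha}$, where the prime is $\pd_c$. By \eqref{u23} and Lemma \ref{time},
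\begin{equation}\label{AB}
A_\alpha+B_\alpha=\frac{F_{cc\alpha}}{F_{c\alpha}},\qquad A_\alpha-B_\alpha=\frac{2F_{t\alpha}}{F_{c\alpha}}.
\end{equation}
Let $\beta\in\mathcal I$, $\beta\ne\alpha$. From \eqref{dar} we get $\pd_\beta\rho_{\alpha c}=\rho_{\alpha\beta}\rho_{\beta c}$ and $\pd_\beta\rho_{c\alpha}=\rho_{c\beta}\rho_{\beta\alpha}$, and then
\[
\pd_\beta\rho'_{\alpha c}=\rho_{\alpha c}\rho_{c\beta}\rho_{\beta c}+\rho_{\alpha\beta}\rho'_{\beta c},\qquad
\pd_\beta\rho'_{c\alpha}=\rho'_{c\beta}\rho_{\beta\alpha}+\rho_{c\beta}\rho_{\beta c}\rho_{c\alpha}.
\]
Apply $\pd_\beta$ to $2F_{t\alpha}=\rho_{\alpha c}\rho'_{c\alpha}-\rho_{c\alpha}\rho'_{\alpha c}$. The quartic terms cancel, leaving
\[
2F_{t\alpha\beta}=(B_\alpha-A_\beta)T_{c\alpha\beta}+(B_\beta-A_\alpha)T_{c\beta\alpha}.
\]
We substitute $2T_{c\alpha\beta}=-F_{c\alpha\beta}+D_{c\alpha\beta}$ and $2T_{c\beta\alpha}=-F_{c\alpha\beta}-D_{c\alpha\beta}$, and use \eqref{AB}:
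\[
\frac12\Big(\frac{F_{cc\alpha}}{F_{c\alpha}}-\frac{F_{cc\beta}}{F_{c\beta}}\Big)D_{c\alpha\beta}=2F_{t\alpha\beta}-\Big(\frac{F_{t\alpha}}{F_{c\alpha}}+\frac{F_{t\beta}}{F_{c\beta}}\Big)F_{c\alpha\beta}.
\]
Together with \eqref{top1}, this gives \eqref{PDEtop}.

We turn to the denominators. Fix $t$, and choose $a,b$ so that
\begin{equation}\label{generic}
\text{the $pq$ numbers }\ \omega_{ij}=\frac{a_i}t+\frac{b_j}{1-t}\ \text{ are distinct.}
\end{equation}
Suppose that the denominator with indices $i,j$ vanishes for all $c$. Then $(\pd_{a_i}-C\pd_{b_j})F_c=0$ for all $c$, at the chosen $a,b$, with a constant $C\ne0$. Now $F_c=h(c)M^{-1}f(c)$. As $c\to+\infty$, the matrix $M$ and its first derivatives in $a,b$ differ by $O(e^{-\delta c^2})$, for some $\delta>0$, from those of $M_0=\int_{\mathbb R}fh$. Write
\[
S(c):=e^{c^2/(2t(1-t))}\,h(c)M_0^{-1}f(c)=\sum_{k,\ell}\pi_{k\ell}(c)\,e^{\omega_{k\ell}c}.
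\]
The polynomial $\pi_{k\ell}$ has degree exactly $m_k+n_\ell-2$. Indeed, the coefficient of that degree is a non-zero multiple of $\rho_{b_\ell a_k}$ for the window $\mathbb R$, so \eqref{nonzero} applies.

The real exponential polynomial $(\pd_{a_i}-C\pd_{b_j})S$ is $O(e^{-\delta c^2/2})$ as $c\to+\infty$, hence zero. However, since $p+q\ge3$, there is a pair $(k,\ell)$ for which exactly one of $k=i$, $\ell=j$ holds. For this pair the coefficient of $c^{m_k+n_\ell-1}e^{\omega_{k\ell}c}$ is the leading coefficient of $\pi_{k\ell}$ times $1/t$ or $-C/(1-t)$. This is not zero, a contradiction.
\end{proof}

\section{Non-existence of a PDE of order two}\label{secsharp}

In this section $m_i=m$ and $n_j=n$ for all $i,j$, and $N=qm=pn\ge7pq$. Thus
\begin{equation}\label{mn}
n\ge7,\qquad m+n\ge7(p+q).
\end{equation}
We start from $E=[c_-,c_+]$ and show that, by cutting small holes in $E$, the first and second derivatives of $F$ can be moved in every direction compatible with $VF=0$.

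Let $K(y,x)=h(y)M^{-1}f(x)$. We treat real numbers $x,y$ as auxiliary points at time $t$, with $d_x=0$, $\epsilon_x=1$, $\xi_x=f(x)$ and $\eta_x=h(x)$. Then $\rho_{yx}=-K(y,x)$. The proofs of \eqref{dar} and \eqref{galrho} apply without change when $\alpha$ or $\beta$ is auxiliary, with $\gamma$ a marked point and $\theta=t$. Introduce the column, the row and the invertible diagonal matrix
\[
\psi(x)=(\rho_{\gamma x})_{\gamma\in\mathcal I},\qquad\psi^*(x)=(\rho_{x\gamma})_{\gamma\in\mathcal I},\qquad\Lambda=\operatorname{diag}(t_\gamma-t)_{\gamma\in\mathcal I}.
\]
Then $V=X_t=\sum_\gamma\Lambda_{\gamma\gamma}\pd_\gamma$, and \eqref{CD1} reads
\begin{equation}\label{CD}
(x-y)K(y,x)=\psi^*(y)\Lambda\psi(x).
\end{equation}
For a real square matrix $C(x)$ of size $p+q$, we write $\langle C\rangle=\psi^*(x)\Lambda C(x)\psi(x)$.

\begin{lemma}\label{rigid}
Assume \eqref{generic}. If $C(x)$ is a polynomial matrix of degree at most $6$ with $\langle C\rangle\equiv0$, then $C(x)$ is a scalar matrix.
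\end{lemma}

\begin{proof}
Let $g(x)$ be the column $(H_t(a_i,x))_i$, let $g^*(x)$ be the row $(H_{1-t}(x,b_j))_j$, and put $W=gg^*$. There are unique polynomial matrices with
\[
f=\mathbf fg,\qquad h=g^*\mathbf h,\qquad\psi=\Psi g,\qquad\psi^*=g^*\Psi^*.
\]
Put $\mathbf K(y,x)=\mathbf h(y)M^{-1}\mathbf f(x)$. Separating the exponentials in \eqref{CD} gives
\begin{equation}\label{CDmat}
(x-y)\mathbf K(y,x)=\Psi^*(y)\Lambda\Psi(x).
\end{equation}
We need four facts.
\begin{enumerate}
\item[(i)] $\Psi$ has degree $m$ and leading coefficient $t^{-m}\binom{I_q}{0}$. Likewise $\Psi^*$ has degree $n$ and leading coefficient $(1-t)^{-n}(0\ \ I_p)$. This is read off from \eqref{rho}.
\item[(ii)] $\Psi(x)$ has rank $q$ and $\Psi^*(x)$ has rank $p$ for every $x\in\mathbb C$. Indeed, if $\Psi(x)v=0$, then $\mathbf h(y)M^{-1}\mathbf f(x)v=0$ for all $y$, by \eqref{CDmat}. The columns of $\mathbf h$ are linearly independent over $\mathbb C$, so $\mathbf f(x)v=0$. The rows $(i,0)$ of $\mathbf f$ form $I_q$, so $v=0$. The proof for $\Psi^*$ is the same.
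\item[(iii)] $\int_E\Psi WQ=0$ for every polynomial column $Q$ of degree at most $n-2$. Indeed, by \eqref{rho}, $\int_E\rho_{\gamma x}h(x)\,dx$ equals $0$ for $\gamma=a_i$ and $-\eta_{b_j}$ for $\gamma=b_j$.
\item[(iv)] For a polynomial row $P$ of degree less than $m$ and a polynomial column $Q$ of degree less than $n$,
\[
\int_EP(y)W(y)\mathbf K(y,x)\,dy=P(x),\qquad\int_E\mathbf K(y,x)W(x)Q(x)\,dx=Q(y).
\]
This follows from $M=\int_E\mathbf fW\mathbf h$.
\end{enumerate}

By \eqref{generic}, the hypothesis means that $\Psi^*\Lambda C\Psi=0$. By \eqref{CDmat} and (ii), the image of $\Psi(x)$ is the kernel of $\Psi^*(x)\Lambda$, for every $x$. So $C(x)$ preserves this subspace, and
\[
C\Psi=\Psi C_1,\qquad\Psi^*\Lambda C=C_2\Psi^*\Lambda
\]
for real rational matrices $C_1,C_2$. By (ii) these have no poles, and by (i) they have degree at most $6$. Now \eqref{CDmat} gives
\[
\mathbf K(y,x)C_1(x)-C_2(y)\mathbf K(y,x)=\Psi^*(y)\Lambda\,\frac{C(x)-C(y)}{x-y}\,\Psi(x).
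\]
Multiply by $P(y)W(y)$ on the left and by $W(x)Q(x)$ on the right, where $\deg P\le m-1$ and $\deg Q\le n-7$, and integrate over $E^2$. The difference quotient has degree at most $5$ in $x$, so the right side gives zero by (iii). By (iv) we obtain
\[
\int_EP\,(C_1W-WC_2)\,Q=0.
\]
Each entry of $C_1W-WC_2$ is thus orthogonal on $E$ to all polynomials of degree at most $m+n-8$. If it is not identically zero, it changes sign at least $m+n-7$ times. On the other hand, it is a Gaussian times a combination of $p+q-1$ exponentials with coefficients of degree at most $6$. By Lemma \ref{cheb} it has at most $7(p+q)-8$ zeros, which contradicts \eqref{mn}. Hence $C_1W=WC_2$.

Comparing exponentials once more, we find $C_1=\varphi I_q$ and $C_2=\varphi I_p$ for a polynomial $\varphi$. Then $(C-\varphi I)\Psi=0$, so by (ii) we have $C-\varphi I=U\Psi^*\Lambda$ with $U$ polynomial. If $U\ne0$, the right side has degree at least $n\ge7$, by (i). Therefore $U=0$.
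\end{proof}

We call $z=(a,b,c_-,c_+)$ \emph{generic} if \eqref{generic} holds and, for $E=[c_-,c_+]$, we have $F_{-+\gamma}\ne0$ for some $\gamma\in\mathcal I$.

\begin{lemma}\label{dense}
The generic points are dense.
\end{lemma}

\begin{proof}
By analyticity, it is enough to show that $F_{-+}$ is not independent of $b$. Replace each $b_j$ by $b_j+(1-t)\lambda$. This multiplies $\Delta^*_{\vec n}(x)$ by $e^{\lambda\sum x_k}$ and by a constant, which cancels in $\rho_{c_\pm c_\mp}$. By \eqref{ints}, for every $\delta>0$,
\[
F_{-+}=O\big(e^{\lambda((2N-1)c_++c_-)-2N\lambda(c_+-\delta)}\big),\qquad\lambda\to+\infty.
\]
So $F_{-+}\to0$, whereas $F_{-+}>0$ by Lemma \ref{signs}.
\end{proof}

\begin{lemma}\label{indep}
Let $z$ be generic. Let $\mathcal D$ be a real linear combination of the derivatives of orders one and two in $z$, such that $\mathcal DK(x,x)=0$ at the point $z$ for all $x$. Then $\mathcal D$ is a linear combination of $V$ and of the $\pd_\alpha V$, $\alpha\in\mathcal I\cup\{c_-,c_+\}$.
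\end{lemma}

\begin{proof}
Write $K=K(x,x)$. We have $VK=0$ by \eqref{galrho}. Subtracting multiples of the $\pd_\alpha V$, we may assume that $\mathcal D$ contains no $\pd_\alpha^2$ with $\alpha\in\mathcal I$. Denote its coefficients by $\lambda_\alpha$ and $\lambda_{\alpha\beta}$. By \eqref{dar},
\[
\pd_\alpha K=-\rho_{x\alpha}\rho_{\alpha x},\qquad\pd_\alpha\pd_\beta K=-\rho_{x\alpha}\rho_{\alpha\beta}\rho_{\beta x}-\rho_{x\beta}\rho_{\beta\alpha}\rho_{\alpha x}\quad(\alpha\ne\beta).
\]
For $c=c_\pm$, let $\chi_c$ be the column $(\rho_{\gamma c})_{\gamma\in\mathcal I}$ and $\chi^*_c$ the row $(\rho_{c\gamma})_{\gamma\in\mathcal I}$, and put $\Pi_{cc'}=\chi_c\chi^*_{c'}\Lambda$. We have $\chi^*_c\Lambda\chi_c=-VF_c=0$, and all entries of $\Pi_{cc}$ are non-zero by Lemma \ref{signs}. Moreover, by \eqref{CD1},
\[
\rho_{xc}=\frac{\psi^*\Lambda\chi_c}{x-c},\qquad\rho_{cx}=-\frac{\chi^*_c\Lambda\psi}{x-c}.
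\]
Let $\mathsf e_{\alpha\beta}$ be the matrix units. For distinct $\alpha,\beta\in\mathcal I$ and $c=c_\pm$, we obtain
\begin{align*}
\pd_\alpha K&=-\langle\Lambda^{-1}\mathsf e_{\alpha\alpha}\rangle,&
\pd_\alpha\pd_\beta K&=-\big\langle\Lambda^{-1}(\rho_{\alpha\beta}\mathsf e_{\alpha\beta}+\rho_{\beta\alpha}\mathsf e_{\beta\alpha})\big\rangle,\\
\pd_cK&=\frac{\langle\Pi_{cc}\rangle}{(x-c)^2},&
\pd_c^2K&=\frac{2\langle\Pi_{cc}\rangle}{(x-c)^3}+\frac{\langle\pd_c\Pi_{cc}\rangle}{(x-c)^2},\\
\pd_c\pd_\alpha K&=\frac{\langle[\Lambda^{-1}\mathsf e_{\alpha\alpha},\Pi_{cc}]\rangle}{x-c},&
\pd_{c_-}\pd_{c_+}K&=\frac{\langle\rho_{c_+c_-}\Pi_{c_+c_-}+\rho_{c_-c_+}\Pi_{c_-c_+}\rangle}{(x-c_+)(x-c_-)}.
\end{align*}
In the formula for $\pd_c^2K$, the derivatives $\pd_c\psi=\chi_c\rho_{cx}$ and $\pd_c\psi^*=\rho_{xc}\chi^*_c$ do not contribute, because $\chi^*_c\Lambda\chi_c=0$.

Thus $\mathcal DK=\langle C\rangle$, where $(x-c_-)^3(x-c_+)^3C(x)$ is a polynomial matrix of degree at most $6$. By Lemma \ref{rigid}, all Laurent coefficients of $C$ are scalar matrices. We go through them in turn.

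Since $\Pi_{cc}$ is not scalar, the pole of order three at $c$ gives $\lambda_{cc}=0$. The pole of order two then gives $\lambda_c=0$.

By \eqref{u23}, the diagonal entries of the residue at $c_+$ are
\[
-\frac{\lambda_{c_-c_+}}{c_+-c_-}\,\Lambda_{\gamma\gamma}F_{-+\gamma},\qquad\gamma\in\mathcal I.
\]
They are all equal, and their sum is zero because $VF_{-+}=0$. So they vanish, and $\lambda_{c_-c_+}=0$ since $z$ is generic.

The residue at $c=c_\pm$ is now $[\Theta_c,\Pi_{cc}]$, with $\Theta_c=\Lambda^{-1}\operatorname{diag}(\lambda_{c\alpha})$. It is diagonal only if $\Theta_c$ is scalar, that is, only if $\sum_\alpha\lambda_{c\alpha}\pd_c\pd_\alpha$ is a multiple of $\pd_cV$.

Finally, consider $C(\infty)$. By \eqref{nonzero}, its off-diagonal entries give $\lambda_{\alpha\beta}=0$ for $\alpha,\beta\in\mathcal I$. Its diagonal entries show that $\sum_{\alpha\in\mathcal I}\lambda_\alpha\pd_\alpha$ is a multiple of $V$.
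\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a generic $z$. For a function $\phi$, let $J\phi$ be the vector of its first and second derivatives at $z$. Let $\mathcal J$ be the linear space of the vectors $J\phi$ with $V\phi=0$. It is defined by the equations $V\phi=0$ and $\pd_\alpha V\phi=0$ at $z$.

By Lemma \ref{indep} and analyticity in $x$, the vectors $JK(x,x)$, $c_-<x<c_+$, span $\mathcal J$. Choose points $y_1<\dots<y_d$ in $(c_-,c_+)$ for which they form a basis. For $\delta$ near $0\in\mathbb R^d$, put
\[
F^\delta=\log\det\Big(M-\sum_{k=1}^d\int_{y_k}^{y_k+\delta_k}fh\Big)-\log Z.
\]
If all $\delta_k>0$, this is the function $F$ for the interval $[c_-,c_+]$ with the holes $(y_k,y_k+\delta_k)$ removed. For these $\delta$ we have $JF^\delta\in\mathcal J$, and by analyticity the same holds for all small $\delta$. At $\delta=0$,
\[
\pd_{\delta_k}JF^\delta=-JK(y_k,y_k).
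\]
So $\delta\mapsto JF^\delta$ is a local diffeomorphism onto an open subset of $\mathcal J$. The small $\delta$ with positive entries therefore give a non-empty open subset of $\mathcal J$, on which the polynomial $\Phi(z,\cdot)$ vanishes. Hence it vanishes on all of $\mathcal J$. By Lemma \ref{dense} and continuity, this holds for every $z$.
\end{proof}

\section{The case of two starting and two ending points}\label{sec22}

We first express \eqref{PDE} in the variables of \cite{AMV}. Let $\B=\sum_k\pd_{c_k}$. The equations $X_0F=X_1F=0$ say that
\[
\sum_i\pd_{a_i}F=-(1-t)\B F,\qquad\sum_j\pd_{b_j}F=-t\,\B F.
\]
So in \eqref{PDE} we may replace $\pd_{a_i}$ and $\pd_{b_j}$ by
\[
\pd_{a_i}-\frac1q\sum_k\pd_{a_k}-\frac{1-t}q\,\B\qquad\text{and}\qquad\pd_{b_j}-\frac1p\sum_k\pd_{b_k}-\frac tp\,\B.
\]
These vector fields are tangent to the subspace $\sum a_i=\sum b_j=0$, so the equation restricts to that subspace, for all $p$ and $q$.

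Now let $p=q=2$, with starting points $\pm a$ and ending points $\pm b$. The four vector fields become $-\frac12((1-t)\B\pm\pd_a)$ and $-\frac12(t\B\pm\pd_b)$. Since $\R[X]$ is quadratic in $X$, Theorem \ref{main} takes the following form.

\begin{corollary}
For $p=q=2$ and arbitrary multiplicities,
\begin{align*}
4(c_+-c_-)F_{-+}={}&t\Big(\sqrt{\R[(1-t)\B+\pd_a]}+\sqrt{\R[(1-t)\B-\pd_a]}\Big)\\
&+(1-t)\Big(\sqrt{\R[t\B+\pd_b]}+\sqrt{\R[t\B-\pd_b]}\Big).
\end{align*}
\end{corollary}

In this case the PDE of \cite[Section 6]{AMV} is a $37\times37$ determinant, with entries of order up to six that depend on $Z$. The equation above has order three and involves $F$ alone.

\end{document}
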